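# A hybrid compactification with a smooth scalar-tensor global cosmic string

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a braneworld generated by a global cosmic string in Brans-Dicke gravity, in six or any higher dimension, with the string core included. For a weakly gravitating string we prove that a solution with a smooth core exists for every $\omega\ge-1$, and we match it to an exact exterior metric. Gravity is localized and the Planck mass is exponentially large, with an exponent given in closed form, while the on-brane extra dimension stays microscopic. The bulk ends in a singularity. This can be replaced by a 4-brane of positive tension without changing the exponent.

## I. Introduction

Extra dimensions can explain the weakness of gravity through a large volume [1] or through warping [2]. Cohen and Kaplan [3] observed that a global string in six-dimensional General Relativity generates a large volume by itself, since its exterior ends in a singularity at an exponentially large distance. Their result contains a free length, assumed to be of the size of the core. The singularity can be traded for a horizon by tuning a bulk cosmological constant [4] or the curvature of the brane [5]. In these works the core enters through approximate matching. It has also been studied numerically [6].

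Less is known in scalar-tensor gravity. In four dimensions, Boisseau and Linet [7] found the exterior of a Brans-Dicke (BD) global string, and Dando and Gregory [8] showed that static dilatonic global strings are singular. Higher-dimensional exteriors with a dilaton appear in [5, 9]. Their integration constants, and hence the hierarchy, can only be fixed by a core, a problem explicitly left open in [9].

Abdalla, Guimarães and Hoff da Silva [10] proposed a BD global string as the source of a hybrid compactification, in which the string surface is a 4-brane with topology $\mathbb R^{3,1}\times S^1$. In their examples an acceptable size for the circle did not solve the hierarchy problem, and the interior and the localization of gravity were left open. Their final metric also needs revision. Its dilaton is linear in the harmonic radial coordinate, whereas their scalar equation makes the second derivative proportional to the string density. That metric is therefore a vacuum solution.

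Our purpose is to solve the problem with the core included. Let the brane have $d\ge2$ spacetime dimensions, with $d=4$ the case of interest. The string is a vortex of a complex field $\Psi$, with vacuum value $v$, width $1/m$ and winding number $n\ge1$. If $\Phi_0$ is the BD field on the axis and $\omega$ is the BD parameter, put

$$
\epsilon=\frac{n^2v^2}{\Phi_0},\qquad \kappa=\frac{d}{4(d+1+d\omega)} .
$$

In six dimensions $\kappa=1/(4\omega+5)$, and $\kappa=0$ is General Relativity. By a *string solution* we mean an axisymmetric solution with a flat brane which is smooth on the axis, is maximally extended in the radial direction, and has $0<|\Psi|<v$ off the axis.

Our main result is the following. *There are constants $\epsilon_0$ and $C$, depending only on $d$ and $n$, such that string solutions exist for all $\epsilon<\epsilon_0$ and all $-1\le\omega\le\infty$. For each of them, the Planck mass $M_P$ on the brane and the graviton mass gap $M_1$ obey*

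$$
\Big|\ln\frac{m^2M_P^{d-2}}{\Phi_0}-H\Big|+\Big|\ln\frac{M_1^2}{m^2}+H\Big|\le C\ln\frac1\epsilon ,\qquad
H=2\int_0^1\frac{(1-Y)\,dY}{\epsilon(1-Y)+\kappa Y^2}. \tag{1}
$$

At $\kappa=0$ this gives the Cohen-Kaplan exponent $H=2/\epsilon$. To our knowledge it had not been proved from a smooth core even in that case. At fixed finite $\omega$ the law is different, $H\simeq\pi/\sqrt{\kappa\epsilon}$.

Section II gives the exterior solution and the properties shared by all smooth cores. Section III proves (1). Section IV treats specific cases, including a nonsingular one, and Section V lists what remains open.

## II. Towards the model

In the physical (Jordan) frame the action is

$$
S=\int d^{d+2}x\sqrt{-g}\Big[\tfrac12\Phi R-\frac{\omega}{2\Phi}(\nabla\Phi)^2-\tfrac12|\nabla\Psi|^2-m^2v^2V\Big],\qquad V=\tfrac14(1-f^2)^2 ,
$$

where $f=|\Psi|/v$. We assume $\kappa\ge0$, so that there is no ghost, and set $m=1$. Write $\Phi=\Phi_0e^{\psi}$, $\Psi=vfe^{in\theta}$ and

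$$
ds^2=e^{2A}\big(\eta_{\mu\nu}dx^\mu dx^\nu+e^{2Z}d\tau^2+e^{2b}d\theta^2\big),\qquad A=a-\frac\psi d,\quad Z=da+b ,
$$

where all functions depend on $\tau$. Replacing $A$ by $a$ gives the Einstein-frame metric, for which $\tau$ is harmonic. The circle has radius $L=e^{A+b}$, and the proper distance is $dr=Nd\tau$ with $N=e^{A+Z}=e^{da}L$. Dots and primes denote $d/d\tau$ and $d/dr$.

In terms of the local coupling $\gamma=v^2/\Phi$, the matter enters through three nonnegative densities,

$$
\rho_r=\gamma N^2f'^2,\qquad \rho_\theta=\gamma N^2\frac{n^2f^2}{L^2}=\epsilon f^2e^{2da-\psi},\qquad \rho_V=\gamma N^2V .
$$

The action reduces to $\Phi_0$ times the Lagrangian

$$
\mathcal L=\tfrac12\Big[d(d+1)\dot a^2+2d\,\dot a\dot b-\frac{\dot\psi^2}{4\kappa}-\rho_r-\rho_\theta-2\rho_V\Big]. \tag{2}
$$

The field equations are

$$
\ddot a=-\frac2d\rho_V,\qquad \ddot b=-\rho_\theta,\qquad \ddot\psi=-2\kappa\Big[\rho_r+\rho_\theta+\frac{2(d+2)}{d}\rho_V\Big], \tag{3}
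$$

$$
\ddot f-\dot\psi\dot f=f\big[n^2e^{2da}-N^2(1-f^2)\big]. \tag{4}
$$

The $\tau\tau$ equation sets the conserved energy of (2) to zero:

$$
d(d+1)\dot a^2+2d\,\dot a\dot b-\frac{\dot\psi^2}{4\kappa}-\rho_r+\rho_\theta+2\rho_V=0. \tag{5}
$$

For $\kappa=0$ one sets $\psi\equiv0$ and drops its kinetic term.

Consider first the exterior, where $f$ is frozen at $1$ and (4) is dropped. Then $\dot a=-J$ is constant, and $\ln\rho_\theta$ obeys a Liouville equation, $d^2(\ln\rho_\theta)/d\tau^2=2\kappa\rho_\theta$. For $\kappa>0$ its general solution is $\kappa\rho_\theta=\Sigma^{-2}$. Here $\Sigma=k^{-1}\sinh k(\tau-\tau_1)$, and $k$ is real, zero or imaginary. Hence

$$
a=a_0-J\tau,\qquad e^\psi=\kappa\epsilon\,\Sigma^2e^{2da},\qquad e^b=e^{b_0+\beta\tau}|\Sigma|^{1/\kappa}. \tag{6}
$$

Since $\dot\Sigma^2=1+k^2\Sigma^2$, the constraint reduces to

$$
k^2=\kappa dJ\big[(d+1)J-2\beta\big]-d^2J^2 .
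$$

This is the general exterior, and it takes the place of the metric of [10]. Solutions of this type are familiar [5, 7]. The real task is to fix their constants.

We therefore restore $f$ and impose a regular axis: $a,\ \psi,\ b-\tau\to0$ and $e^{-n\tau}f\to\alpha>0$ as $\tau\to-\infty$. Integrate (3) twice from $-\infty$, and invert $d^2/d\tau^2-n^2$ in (4). Every correction carries a factor $e^{2\tau}$, so the resulting integral equations are a contraction for very negative $\tau$. Each $\alpha$ thus gives a unique solution, depending continuously on $(\alpha,\epsilon,\kappa)$. It is smooth on the axis, because $a$, $\psi$, $b-\tau$ and $e^{-n\tau}f$ are power series in $e^{2\tau}$. The constraint holds since it does so as $\tau\to-\infty$.

Define

$$
J=-\dot a,\qquad Y=1-\dot Z,\qquad G=\int_{-\infty}^\tau\rho_r\,d\tau,\qquad U=Y+2J+G .
$$

All four vanish on the axis, and (3) gives

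$$
\dot J=\frac2d\rho_V,\qquad \dot Y=\rho_\theta+2\rho_V,\qquad \dot\psi=-2\kappa U,\qquad \dot b=1-Y+dJ. \tag{7}
$$

So they are nondecreasing, $a$ and $\psi$ are nonpositive, and $Z$ is concave. The constraint becomes the exact identity on which our analysis rests:

$$
\dot Y=\rho_r+q,\qquad q=2dJ(1-Y)+d(d-1)J^2+\kappa U^2 . \tag{8}
$$

Its first consequences hold for any $\epsilon$ and $\alpha$. Fix a point $\tau_0$ and let $J_0=J(\tau_0)$, which is positive because $V(0)>0$. For $\tau\ge\tau_0$,

$$
\dot Y\ge\tfrac12d(d-1)J_0^2\quad\text{as long as}\quad Y\le1+\tfrac14(d-1)J_0. \tag{9}
$$

Either the solution ends at finite $\tau$, or $\dot Z\le-(d-1)J_0/4$ from some point on. In both cases the coefficient of the $d$-dimensional Einstein term is finite:

$$
M_P^{d-2}=2\pi\int\Phi\,e^{(d-2)A}L\,dr=2\pi\Phi_0\int e^{2Z}d\tau . \tag{10}
$$

Transverse traceless perturbations obey the massless wave equation of the Einstein frame [3, 11]. For angular momentum $\ell$ and mass $M$ it reads

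$$
-\ddot h+\ell^2e^{2da}h=M^2e^{2Z}h .
$$

As in [3], we take the boundary condition that keeps the constant mode. This is the natural one for the form $\mathcal Q=\int(\dot h^2+\ell^2e^{2da}h^2)d\tau$. There are then no tensor tachyons, and $h=1$ is a normalizable massless graviton.

To bound the other modes, use $|h(\tau)-h(\tau_0)|^2\le|\tau-\tau_0|\mathcal Q$. If $\ell=0$ and $h$ is orthogonal to the constants, its norm is at most that of $h-h(\tau_0)$. If $\ell\ne0$, then $h(\tau_0)^2\le2\int_{\tau_0-1}^{\tau_0}(h^2+\dot h^2)d\tau\le2e^{-2da(\tau_0)}\mathcal Q$. In both cases

$$
M^2\ge\frac{e^{2da(\tau_0)}}{4\int(1+|\tau-\tau_0|)\,e^{2Z}d\tau}>0 . \tag{11}
$$

The price of localization is a singularity, as in four dimensions [8]. With $N_E=e^{a+Z}$, the Einstein-frame length $\int N_Ed\tau$ is finite by (9). Suppose that the Einstein-frame Kretschmann scalar, a sum of squares, were bounded. Then so would be the sectional curvature $-J^2/N_E^2$ along the brane and the combination $R^\tau_\tau-R^t_t=(\kappa U^2+\rho_r)/N_E^2$. The first bound keeps $Z$ bounded below for $\tau\ge\tau_0$, so the solution ends at finite $\tau$. Since $N_E$ is bounded above, $J$, $\dot\psi$ and $\rho_r$ stay bounded there. By (7), all fields and their derivatives then stay finite, and the solution could be continued. This is a contradiction.

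For $\kappa>0$ the remedies of [4, 5] are not available, as a sum rule in the spirit of [8, 12] shows. Allow any minimally coupled matter with the symmetry of the brane, of density $\rho$ and transverse pressures $p_r,p_\theta$. Let the brane be flat or de Sitter, with Hubble rate $h_0$. Then

$$
\ddot a=\frac{N^2}{\Phi}\frac{p_r+p_\theta}{d}+(d-1)h_0^2e^{2Z},\qquad
\frac{\ddot\psi}{4\kappa}=\frac{N^2}{\Phi}\Big(\frac{p_r+p_\theta}{d}-\rho\Big),
$$

and therefore

$$
\frac{d}{d\tau}\Big[(d+2)\dot a-\frac{\dot\psi}{2\kappa}\Big]=\frac{N^2}{\Phi}(2\rho+p_r+p_\theta)+(d+2)(d-1)h_0^2e^{2Z}. \tag{12}
$$

A cosmological constant drops out. Under the null energy condition the bracket is nondecreasing, and the core makes it positive. But $\dot a=Na'$ and $\dot\psi=N\psi'$ both tend to zero at a second smooth axis, at a regular horizon, and down a throat in which $N\to0$ with $a',\psi'$ bounded. None of these endings can occur.

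## III. Inside the string

We now prove (1). From here on $0\le\kappa\le d/4$, which means $\omega\ge-1$, and $\epsilon$ is small. We write $\lambda=\ln(1/\epsilon)$. The letters $C$ and $c$ denote positive constants depending only on $d$ and $n$, and $x\asymp y$ means $cy\le x\le Cy$.

*Existence.* We shoot in $\alpha$, as is usual for flat vortices. Let $S_+$ be the set of $\alpha>0$ for which $f$ reaches $1$ before returning to $0$. Let $S_-$ be the set for which it returns to $0$ before reaching $1$.

Both crossings are transversal. Indeed, $f=\dot f=0$ forces $f\equiv0$. If $f=1$ and $\dot f=0$, then $\ddot f>0$ by (4), which is impossible on first arrival from below. Hence $S_\pm$ are open and disjoint.

As $(\alpha,\epsilon)\to(0,0)$, the function $f/\alpha$ tends to a multiple of the Bessel function of order $n$, which changes sign. As $(\alpha,\epsilon)\to(\infty,0)$, the potential drops out in the variable $\tilde r=\alpha^{1/n}r$, and $f\to\tilde r^n$, which crosses $1$. So there are constants $\alpha_\pm$ such that, for small $\epsilon$, $S_-\supset(0,\alpha_-)$ and $S_+\supset(\alpha_+,\infty)$. By connectedness some $\alpha$ belongs to neither set. It gives a string solution, and every string solution has $\alpha\in[\alpha_-,\alpha_+]$.

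As $\epsilon\to0$, string solutions therefore converge along subsequences, on bounded intervals of $r$, to solutions of

$$
f''+f'/r=f\,(n^2/r^2-1+f^2),\qquad 0<f\le1 .
$$

Such a limit increases to $1$. Otherwise $1-f^2-n^2/r^2$ would eventually exceed a positive constant, and Sturm's theorem would give a zero of $f$. Hervé and Hervé [13] proved that exactly one solution of this equation increases from $0$ to $1$. All string solutions thus converge to this flat vortex.

*The field outside the core.* We must show that $f$ stays near $1$ over an exponentially large distance. Put $g=1-f$ and $\xi=|a'|+|b'|+|\psi'|$. In the variable $r$, equations (3) and (4) form an autonomous polynomial system for $(f,f',a',b',\psi',1/L,\gamma)$. It gives $|L'/L|\le\xi$, $0\le\gamma'/\gamma\le\xi$, and

$$
|a''|+|b''|+|\psi''|\le C_0\xi^2+C_0\gamma\,(g^2+g'^2+L^{-2}), \tag{13}
$$

$$
g''+(N'/N-\psi')g'-f(1+f)g=-n^2f/L^2 . \tag{14}
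$$

On the invariant subspace $\xi=1/L=\gamma=0$, the system reduces to $f''=-f(1-f^2)$. Its first integral $\frac12f'^2-V$ shows that an orbit starting with $\frac12\le f\le1$ later leaves $[0,1]$, unless $f'=(1-f^2)/\sqrt2$. A string solution never leaves $[0,1]$. By compactness and continuous dependence, there is then a $\delta>0$ such that every string solution obeys

$$
\big|f'-(1-f^2)/\sqrt2\big|\le\tfrac1{10}\quad\text{wherever}\quad \xi,\ 1/L,\ \gamma\le\delta,\quad f\ge\tfrac12,\quad|f'|\le1 . \tag{15}
$$

We fix $\delta\le\min(1/4,\,1/(8C_0))$, small enough also for the comparison below.

Choose a constant $R>1/\delta$ at which the flat vortex has $g<1/10$ and $|g'|<1$. Let $[R,r_1)$ be the largest interval on which $\xi$, $1/L$ and $\gamma$ stay below $\delta$. By convergence to the flat vortex, $r_1\to\infty$ as $\epsilon\to0$. On this interval (15) gives $g'\le-g+1/10$, so the bounds $g\le1/10$ and $|g'|<1$ persist. In particular, if $r_1$ is finite, the solution extends past it and one of $\xi,1/L,\gamma$ equals $\delta$ there.

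Now $f(1+f)\ge1.7$ and $N'/N-\psi'=O(\delta)$. By (13), the first two derivatives of $L^{-2}$ are $O(\delta)L^{-2}$. For small $\delta$, the function

$$
n^2L^{-2}+e^{-(r-R)}+e^{-(r_1-r)}
$$

is therefore a supersolution of (14). It bounds $g$ by the maximum principle. Its middle term is at most $C/L^2$, because $|L'/L|\le1/4$. Using (14) on unit intervals to estimate $g'$, we get

$$
g+|g'|\le C\big(L^{-2}+e^{-(r_1-r)}\big)\qquad (R\le r\le r_1). \tag{16}
$$

The function $r+2\ln L$ is increasing, so we may define $r_2$ by $r_1-r_2=2\ln L(r_2)$. We take $r_2=\infty$ if $r_1=\infty$. Note that $r_2\to\infty$ as $\epsilon\to0$. Then (16) yields

$$
g+|g'|\le C/L^2,\qquad \rho_r+\rho_V\le C\rho_\theta/L^2\qquad(R\le r\le r_2). \tag{17}
$$

*Matching.* Set $\tau_0=2\lambda$, and consider two zones inside $R\le r\le r_2$.

The near zone is $\tau\le\tau_0$. At $r=R$, the quantities $J$, $G$, $Y$, $a$, $\psi/\kappa$ and $Z-\tau$ are $O(\epsilon)$. As long as $|a|,|\psi|,|Z-\tau|\le1$, we have $N\asymp L\asymp r\asymp e^\tau$ and $\rho_\theta\asymp\epsilon$. Then (17) gives $\rho_r+\rho_V\le C\epsilon e^{-2\tau}$. Integrating (7),

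$$
J+G\le C\epsilon,\qquad Y+|a|\le C\epsilon\tau,\qquad|\psi|\le C\kappa\epsilon\tau^2,\qquad|Z-\tau|\le C\epsilon\tau^2 .
$$

The assumed bounds thus persist throughout the zone.

Put $\sigma=\epsilon\lambda+\kappa\epsilon\lambda^2$. At $\tau_0$ we have $q=\rho_\theta+2\rho_V-\rho_r=\epsilon(1+O(\sigma))$. Comparing this with the definition of $q$ in (8) fixes the essential constant:

$$
2dJ(\tau_0)=\epsilon\,(1+O(\sigma)). \tag{18}
$$

The far zone is $\tau\ge\tau_0$, $Y\le1$. There $Z$ increases, so

$$
L=e^{Z-(d-1)a-\psi/d}\ge e^{Z(\tau_0)}\ge\tfrac12\epsilon^{-2}.
$$

Then (17) gives $\dot J+\dot G\le C\epsilon^4\dot Y$. Consequently

$$
J=J(\tau_0)+O(\epsilon^4),\qquad G=G(\tau_0)+O(\epsilon^4),\qquad \dot Y=q\,(1+O(\epsilon^4)). \tag{19}
$$

Without the error terms, these are the equations of the exterior (6), with $\beta=1+(d+2)J+G-dJ/\kappa$.

*How far the matching holds.* Suppose that $r_2$ is reached in one of the two zones. We claim that $\gamma(r_2)\ge c$.

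In both zones $\xi\le C/N$ by (7). In the near zone $N\asymp L$. In the far zone $n^2N^2/L^2\ge\rho_\theta\ge q/2\ge c\epsilon^2$, so $N\ge c\epsilon L\ge cL^{1/2}$. In either case $\xi(r_2)\le CL_2^{-1/2}$, where $L_2=L(r_2)$ tends to infinity as $\epsilon\to0$.

The interval $[r_2,r_1]$ has length $2\ln L_2$, so $L\ge L_2^{1/2}$ on it. There (13) and (16) give

$$
\xi'\le\xi/8+C\gamma\big(L_2^{-1}+e^{-2(r_1-r)}\big).
$$

Since $\gamma$ is nondecreasing, Gronwall's inequality yields

$$
\xi\le CL_2^{-1/4}+C\gamma\,e^{-2(r_1-r)} .
$$

Hence $\int_{r_2}^{r_1}\xi\,dr\le C$. It follows that $\gamma(r_1)\le C\gamma(r_2)$ and $\xi(r_1)\le CL_2^{-1/4}+C\gamma(r_2)$, while $1/L(r_1)\le L_2^{-1/2}$. One of these three quantities equals $\delta$, which proves the claim.

In the near zone $\gamma\le C\epsilon$, so $r_2$ is not reached there and the solution does arrive at $\tau_0$. In the far zone, use $\dot\psi=-2\kappa U$ and $\dot U\ge q$. For $Y\le1/2$ they give

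$$
-d\psi\le\frac{2\kappa U\,dU}{\epsilon/4+\kappa U^2},
$$

and for $1/2\le Y\le1$ they give $-d\psi\le2\,dU/U$. Integrating, we find $\gamma\le C(\epsilon+\kappa U^2)$, with $U=Y+O(\epsilon)$.

Since $\dot Y\ge c\epsilon^2$, the far zone ends at a finite $\tau_2$, with $Y=Y_2$ say. We have shown that

$$
Y_2=1\qquad\text{or}\qquad\kappa Y_2^2\ge c . \tag{20}
$$

*The exponent.* Put $q_0=\epsilon(1-Y)+\kappa Y^2$. Since $q_0\ge(1-Y)(\epsilon+\kappa Y^2)$, we have $H\le\min(2/\epsilon,\ \pi/\sqrt{\kappa\epsilon})$. Therefore $\sigma H\le C\lambda$.

For $\tau\ge\tau_0$ and $Y\le1$, whether or not $r\le r_2$, equations (8) and (18) give $\dot Y\ge(1-C\sigma)q_0$. Now $dZ=(1-Y)dY/\dot Y$, and $Z$ decreases once $Y>1$. Hence

$$
\sup Z\le\tau_0+(1+C\sigma)H/2\le H/2+C\lambda . \tag{21}
$$

In the far zone, (18) and (19) give the reverse bound

$$
\dot Y\le(1+C\sigma)(q_0+w),\qquad w=C(\epsilon^2+\kappa\epsilon Y).
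$$

Because $(1-Y)/q_0\le1/\epsilon$, the effect of $w$ on the integral is at most

$$
\int_0^1\frac{(1-Y)\,w\,dY}{q_0(q_0+w)}\le C\int_0^1\Big[\frac1{1-Y+\epsilon}+\frac{\kappa Y}{q_0}\Big]dY\le C\lambda .
$$

The range $0\le Y\le Y(\tau_0)$ contributes at most $Y(\tau_0)/\epsilon\le C\lambda$ to $H/2$. By (20), the range $Y_2\le Y\le1$ contributes at most $C$. Thus

$$
Z(\tau_2)\ge H/2-C\lambda . \tag{22}
$$

Finally, apply (9) with $J_0\asymp\epsilon$. It shows that $\dot Z\le-c\epsilon$ for $\tau\ge C/\epsilon^2$, if the solution lasts that long. Together with $\dot Z\le1$ and $Z\le\tau$, this gives

$$
\tfrac12e^{2Z(\tau_2)}\le\int e^{2Z}d\tau\le\int(1+|\tau-\tau_0|)\,e^{2Z}d\tau\le\epsilon^{-C}e^{2\sup Z}.
$$

Equations (10), (11), (21) and (22) now give the estimate of $M_P$ and the lower bound on $M_1$. For the upper bound on $M_1$, take two fixed bump functions with $\ell=0$, supported in $[\tau_2-2,\tau_2-1]$ and $[\tau_2-1,\tau_2]$. Their Rayleigh quotients are at most $Ce^{-2Z(\tau_2)}$, so the min-max principle gives $M_1^2\le Ce^{-2Z(\tau_2)}$. This proves (1).

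## IV. Some specific cases

The integral in (1) is elementary. With $s=\kappa/\epsilon$,

$$
H=\frac2\epsilon F(s),\qquad F(s)=\frac1{2s}\Big[2(2s-1)\frac{\arctan\sqrt{4s-1}}{\sqrt{4s-1}}-\ln s\Big],
$$

continued analytically to $s<1/4$. The function $F$ decreases from $F(0)=1$, so the BD field always lowers the exponent. To leading order the matched exterior has $k^2=\epsilon^2/4-\kappa\epsilon$. Thus $s=1/4$ separates the hyperbolic and trigonometric branches of (6).

Let us now fix $d=4$ and write $\Phi_0=M_6^4$. Then

$$
\frac{M_P^2}{M_6^2}=\frac{M_6^2}{m^2}\,e^{H+O(\ln1/\epsilon)},\qquad
H\simeq\begin{cases}2/\epsilon, &(4\omega+5)\epsilon\gg1,\\[2pt] \pi\sqrt{(4\omega+5)/\epsilon}, &(4\omega+5)\epsilon\ll1 .\end{cases}
$$

The string surface $r=R/m$ has topology $\mathbb R^{3,1}\times S^1$, and its circle has radius $L\simeq R/m$. This radius is set by the core, and does not grow with the hierarchy. The conflict found in [10] therefore disappears. As an indication, take $m\sim M_6\sim1$ TeV and $\omega\sim10^4$. The required $H\simeq70$ corresponds at leading order to $\epsilon\simeq1/35$.

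The family (6) also contains an exterior of the kind sought in [10], with an infinite transverse dimension and a power-law warp factor. For $J=\beta=k=0$,

$$
e^{2A}\propto r^{-2/(8\omega+11)},\qquad L\propto r^{(8\omega+9)/(8\omega+11)},\qquad\Phi\propto r^{4/(8\omega+11)} .
$$

No smooth core produces it, because a smooth core has $J>0$.

Our last case removes the singularity by an orbifold brane, a possibility raised in [10]. Cut a string solution at the point $\tau_c$ where $Y=\min(Y_2,1-\epsilon)$, and glue it to its mirror image. On the junction place a 4-brane with Lagrangian $-T(\Phi,f)-\frac12(\nabla\chi)^2$. Here $\chi=\chi_0\theta$ is a winding phase, as in [14]. The brane adds to (2) the term

$$
-\delta(\tau-\tau_c)\,\nu\,(T+\varrho)/\Phi_0,\qquad \nu=e^{(d+1)A+b},\qquad\varrho=\chi_0^2/2L^2 .
$$

Each first derivative changes sign across the brane. Varying $a$, $b$, $\psi$ and $f$ and using (7), the four junction conditions become

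$$
T=\frac{\Phi_0}{\nu}(1-Y-dJ),\qquad\varrho=\frac{\Phi_0}{\nu}(1-Y+dJ),
$$

$$
\Phi\,\partial_\Phi T=\frac{\Phi_0}{\nu}(2-Y+G),\qquad\partial_fT=-2v^2f' .
$$

Since $1-Y\ge\epsilon$ and $dJ\simeq\epsilon/2$, both $T$ and $\varrho$ are positive. As in [15], the conditions prescribe only the value and first derivatives of the tension. They can thus be met by a positive function $T$, whose dependence on $\Phi$ is what evades (12).

The transverse space is now a sphere, smooth except for the brane on its equator. The cut lowers the bound (22) by at most a constant, because $\int_{1-\epsilon}^1(1-Y)dY/q_0\le1$. This nonsingular compactification therefore has the same Planck mass exponent $H$.

## V. Final remarks and outlook

We have shown that a BD global string with a smooth core exists at weak coupling, localizes gravity and generates an exponential hierarchy. The exponent (1) is controlled uniformly from $\omega=-1$ to General Relativity. For finite $\omega$, the sum rule (12) prevents minimally coupled matter obeying the null energy condition from closing the space by an axis, a horizon or a throat. A brane coupled to the BD field can close it with positive energy.

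Several questions remain. We have not computed $\epsilon_0$ or the power of $\epsilon$ multiplying $e^H$, so the numerical example is only indicative. The closing brane is tuned to the bulk solution, and its tension is exponentially small, like the cosmological constant in [4]. Without that brane $\Phi_0$ is a free integration constant, which suggests a light scalar in four dimensions. We have analyzed only tensor perturbations, and the scalar and vector sectors must be studied before stability or agreement with Solar System tests can be claimed.
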